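\documentclass[10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\dvol}{\operatorname{dvol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\II}{\operatorname{II}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}{Question}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Singular Time and Liouville's Theorem]{The Singular Time of the Mean Curvature Flow and Liouville's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Cooper's theorem that the tensor $A=H\cdot\II$ is unbounded at a finite-time singularity of a compact mean curvature flow, in any codimension and any ambient manifold of bounded geometry. The proof rescales a single real-valued function and applies Liouville's theorem. It also shows that $\max|A|$ is not integrable in time.
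\end{abstract}

\maketitle

\section{Introduction}

Let $F_t:M^m\to(N^{m+n},h)$, $0\le t<T$, be immersions of a closed manifold moving by mean curvature, $\partial_tF=H$. Throughout, $N$ has bounded geometry: it is complete, its injectivity radius is positive, and its curvature tensor and each covariant derivative of that tensor are bounded. The basic test for a singularity involves the whole second fundamental form $\II$:

\begin{theorem}[Huisken \cite{huisken84}; see {\cite[\S3]{smoczyk12}} for this generality]\label{huisken}
If $T$ is finite and is the first singular time, then $\II$ is unbounded on $M\times[0,T)$.
\end{theorem}

Cooper showed that $\II$ may be replaced by the tensor $A_{ij}=\langle H,\II_{ij}\rangle$. Our purpose is to give an elementary proof of his result:

\begin{theorem}[Cooper \cite{cooper11}]\label{main}
If $T$ is finite and is the first singular time, then
\[
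\limsup_{t\to T}\,\max_{M_t}|A|=\infty .
\]
\end{theorem}

In \cite{cooper11} the conclusion is written as $\max_{M_t}|A|\to\infty$. The argument there refutes a bound for $|A|$ on all of $[0,T)$, so it proves exactly the statement above. Divergence along \emph{every} sequence of times is proved neither there nor here. A few extra lines do give more than unboundedness:

\begin{theorem}\label{integral}
If $T$ is finite and is the first singular time, then $\int_0^T\max_{M_t}|A|\,dt=\infty$. In particular, if $(T-t)|\II|^p$ is bounded for some $p>1$, then $H$ is unbounded.
\end{theorem}

The last assertion is also due to Cooper, who states it for $1<p\le2$.

Cooper's proof adapts \v{S}e\v{s}um's argument for the Ricci flow \cite{sesum05}. It uses an injectivity radius estimate and bounds on all derivatives of $\II$ to form a Cheeger--Gromov limit. It then computes the volumes of balls in the limit and plays their Taylor expansion against the Gauss equation. For hypersurfaces of Euclidean space, Z.~Wang \cite{zwang21} gave a second proof by $L^p$ estimates and Moser iteration, following Kotschwar, Munteanu and J.~Wang \cite{kmw16}. His method also gives a local estimate and a blow-up rate, which we do not recover.

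From Cooper we keep the choice of blow-up points and the observation that $A$ controls the induced metric. We take no limit of manifolds, however. We rescale only the height of $M_t$ above its tangent plane at a point of large curvature. The limit is a Lipschitz harmonic function on $\reals^m$ which is $O(|x|^2)$, so it vanishes, and this is incompatible with the curvature at that point. Rescaling to reach a Liouville theorem is a familiar device in elliptic theory; see Simon \cite{simon97}.

\section{Preliminaries}

We write $g=F_t^*h$ for the induced metric, $\nabla$ for the induced connections on the tangent and normal bundles, and $\overline\nabla$, $\overline R$ for the connection and curvature of $N$. The letter $C$ denotes constants that may change from line to line.

The standard evolution equations \cite{huisken84,wang01,smoczyk12} are $\partial_tg=-2A$ and, in evolving orthonormal frames,
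\[
(\partial_t-\Delta)\II=\II*\II*\II+\overline R*\II+\overline\nabla\,\overline R .
\]
Here $*$ denotes a linear combination of contractions, and each ambient term stands for a linear combination of its tangential and normal components. Differentiating once and commuting derivatives gives
\[
|(\partial_t-\Delta)\nabla\II|\le C(1+|\II|^2)(1+|\nabla\II|).
\]
So there is $C_0>0$, depending only on $N$ and $m$, such that wherever $|\II|\le Q$ with $Q\ge1$,
\begin{align}
(\partial_t-\Delta)|\II|^2&\le-2|\nabla\II|^2+C_0Q^4,\label{ev0}\\
(\partial_t-\Delta)|\nabla\II|^2&\le C_0Q^2\bigl(|\nabla\II|^2+Q^4\bigr).\label{ev1}
\end{align}

We need two well-known consequences, and include their proofs. The first is the usual Bernstein estimate.

\begin{lemma}\label{gradient}
If $Q\ge1$ and $|\II|\le Q$ on $M\times[0,t_0]$, then $|\nabla\II|\le CQ^2$ there, with $C$ depending only on $N$ and $F_0$.
\end{lemma}

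\begin{proof}
By \eqref{ev0} and \eqref{ev1}, the function $f=|\nabla\II|^2+C_0Q^2|\II|^2$ satisfies
\[
(\partial_t-\Delta)f\le-C_0Q^2\bigl(|\nabla\II|^2-(1+C_0)Q^4\bigr).
\]
The right side is negative wherever $f>(1+2C_0)Q^4$. Since $f\le CQ^4$ at $t=0$, the maximum principle gives $f\le CQ^4$ on $M\times[0,t_0]$.
\end{proof}

\begin{lemma}[cf.\ Hamilton {\cite[\S14]{hamilton82}}]\label{metrics}
If $T$ and $\int_0^T\max_{M_t}|A|\,dt$ are finite, then the flow stays in a compact subset of $N$, and $g(t)$ converges uniformly as $t\to T$ to a continuous positive-definite metric.
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{trace}
|H|^2=\tr A\le\sqrt m\,|A| .
\end{equation}
So the maximal speed $\max_{M_t}|H|$ is integrable, and the flow stays within a bounded distance of $M_0$. For every tangent vector $v\ne0$ we have $|\partial_t\log g(v,v)|\le2\max_{M_t}|A|$, so $\log g(v,v)$ converges uniformly in $v$.
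\end{proof}

\section{$\II$ and the Induced Metric}

The main step concerns a sequence of immersions and does not involve the flow.

\begin{proposition}\label{static}
Let $F_j:M\to N$ be immersions with images in a fixed compact set, whose induced metrics $g_j$ converge uniformly to a continuous positive-definite metric $g_\infty$. Suppose that $Q_j\to\infty$ and
\[
|\II_j|\le Q_j,\qquad|\nabla\II_j|\le CQ_j^2,\qquad\max_M|H_j|=o(Q_j).
\]
Then $\max_M|\II_j|=o(Q_j)$.
\end{proposition}

\begin{proof}
Suppose not. A symmetric bilinear form is controlled by its values on the diagonal, so along a subsequence there are $c>0$, points $p_j\in M$ and $g_j$-unit vectors $v_j\in T_{p_j}M$ with $|\II_j(v_j,v_j)|\ge2cQ_j$. Let $\nu_j$ be the unit normal in the direction of $\II_j(v_j,v_j)$. We may assume that $p_j\to p$ and $q_j:=F_j(p_j)\to q$. Below, $j$ is always large.

\smallskip
\emph{The height function.} Fix compactly supported smooth functions $y^1,\dots,y^{m+n}$ on $N$ which are coordinates near $q$. Let $\phi_j$ be the linear combination of the functions $y^\alpha-y^\alpha(q_j)$ with $\overline\nabla\phi_j(q_j)=\nu_j$. Its coefficients are bounded in $j$, and hence so are its first three derivatives. The function $u_j=\phi_j\circ F_j$ satisfies $|\nabla u_j|\le C$ and
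\begin{equation}\label{hessian}
\nabla^2u_j=F_j^*\bigl(\overline\nabla^2\phi_j\bigr)+\langle\overline\nabla\phi_j,\II_j\rangle .
\end{equation}
Tracing and differentiating \eqref{hessian} give
\[
|\Delta u_j|\le C(1+|H_j|),\qquad|\nabla^3u_j|\le C\bigl(1+|\II_j|^2+|\nabla\II_j|\bigr).
\]
Now put $w_j=Q_ju_j$ and use the metric $\tilde g_j=Q_j^2g_j$, in which $e_j=v_j/Q_j$ is a unit vector. In this metric we have, for a fixed constant $C_1$,
\begin{equation}\label{scaled}
|\nabla w_j|+|\nabla^2w_j|+|\nabla^3w_j|\le C_1,\qquad\max_M|\Delta w_j|\to0 .
\end{equation}
At $p_j$ we have $w_j=0$, and $dw_j=0$ because $\nu_j$ is normal. Moreover $\nabla^2w_j(e_j,e_j)\ge c$ by \eqref{hessian}. Taylor's theorem along $\tilde g_j$-geodesics from $p_j$ therefore gives
\begin{equation}\label{upper}
|w_j|\le C_1\,d_{\tilde g_j}(p_j,\cdot)^2 .
\end{equation}
On the geodesic $\gamma_j$ with initial velocity $e_j$, at the fixed parameter $s=c/C_1$, it also gives
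\begin{equation}\label{lower}
w_j(\gamma_j(s))\ge\tfrac12cs^2-\tfrac16C_1s^3=\tfrac13cs^2 .
\end{equation}

\smallskip
\emph{The limit.} Fix a chart $\xi$ about $p$ in which $g_\infty(p)$ is the identity matrix, and use the coordinates $x=Q_j(\xi-\xi(p_j))$, whose ranges exhaust $\reals^m$. The matrix of $\tilde g_j$ at $x$ is the matrix of $g_j$ at $\xi(p_j)+x/Q_j$. It therefore tends to the identity, locally uniformly in $x$. By \eqref{scaled} and Arzel\`a--Ascoli, a subsequence of the $w_j$ converges locally uniformly to a $C_1$-Lipschitz function $w$ on $\reals^m$. By \eqref{upper}, $|w(x)|\le C_1|x|^2$.

Let $D$ and $\Delta_0$ be the Euclidean gradient and Laplacian, and let $\eta\in C_c^\infty(\reals^m)$. On the support of $\eta$ the $Dw_j$ are bounded and the metrics converge uniformly, so
\begin{align*}
\int w_j\,\Delta_0\eta\,dx=-\int Dw_j\cdot D\eta\,dx
&=-\int\langle\nabla w_j,\nabla\eta\rangle_{\tilde g_j}\dvol_{\tilde g_j}+o(1)\\
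&=\int\eta\,\Delta w_j\,\dvol_{\tilde g_j}+o(1).
\end{align*}
The right side tends to $0$ by \eqref{scaled}, so $w$ is harmonic by Weyl's lemma. Its partial derivatives are bounded harmonic functions, hence constant by Liouville's theorem. Thus $w$ is affine, and $|w(x)|\le C_1|x|^2$ forces $w\equiv0$.

But $\gamma_j|_{[0,s]}$ starts at $x=0$ and has $\tilde g_j$-length $s$, so it stays in the ball $|x|\le2s$. On this ball $w_j\to0$ uniformly, which contradicts \eqref{lower}.
\end{proof}

\section{The Tensor $A$ Is Unbounded}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{huisken} there are times $t_j\to T$ with
\begin{equation}\label{times}
Q_j:=\max_{M\times[0,t_j]}|\II|=\max_{M_{t_j}}|\II|\to\infty .
\end{equation}
Suppose that $A$ is bounded. Then so is $H$, by \eqref{trace}. Lemmas \ref{gradient} and \ref{metrics} supply the remaining hypotheses of Proposition \ref{static} for the immersions $F_{t_j}$. Hence $\max_{M_{t_j}}|\II|=o(Q_j)$, contrary to \eqref{times}.
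\end{proof}

\section{The Integral of $|A|$ and the Growth of $H$}

When $\max_{M_t}|A|$ is only integrable, we move each $t_j$ back slightly to a time at which $H$ is small compared with $Q_j$.

\begin{proof}[Proof of Theorem \ref{integral}]
Suppose that $a(t)=\max_{M_t}|A|$ is integrable. Take $t_j$ and $Q_j$ as in \eqref{times}, with $j$ large, and let $I_j=[t_j-(2C_0Q_j^2)^{-1},t_j]$. For $t\in I_j$, inequality \eqref{ev0} and the maximum principle give
\[
\max_{M_t}|\II|^2\ge Q_j^2-C_0Q_j^4(t_j-t)\ge\tfrac12Q_j^2 .
\]
Let $s_j$ minimize $a$ on $I_j$. By \eqref{trace},
\[
\max_{M_{s_j}}|H|^2\le\sqrt m\,a(s_j)\le2\sqrt m\,C_0Q_j^2\int_{I_j}a\,dt=o(Q_j^2).
\]
By Lemmas \ref{gradient} and \ref{metrics}, Proposition \ref{static} applies to $F_{s_j}$. It gives $\max_{M_{s_j}}|\II|=o(Q_j)$, a contradiction.

Finally, if $H$ and $(T-t)|\II|^p$ were both bounded, then $|A|\le|H||\II|\le C(T-t)^{-1/p}$, which is integrable for $p>1$.
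\end{proof}

\begin{remark}
Cooper asked whether $H$ itself must blow up. It is unbounded at the first singular time for closed embedded surfaces in $\reals^3$, by Li and B.~Wang \cite{liwang19}. It can stay bounded in high dimensions, by Stolarski \cite{stolarski23}; see also \cite{liu24}. The arguments above leave the following point about $A$ undecided.
\end{remark}

\begin{question}
Can $\max_{M_t}|A|$ stay bounded along some sequence of times tending to a finite first singular time?
\end{question}

\end{document}
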